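\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hall}{\operatorname{Hall}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\nor}{\trianglelefteq}

\begin{document}

\title{Blocks of small defect: a short proof}
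\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang proved that a finite solvable group $G$ with $O_p(G)=1$ and $|G|_p=p^n$ has a $p$-block of defect at most $\lfloor 3n/5\rfloor$ whenever $p\geq 5$. We give a short proof of this theorem and of the orbit theorem behind it. The proof needs neither the classification of regular orbits of solvable primitive linear groups nor a computer.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about the characters of a finite solvable group reduce to finding a vector with a small stabilizer in a faithful, completely reducible module. Moret\'o and Wolf \cite{MoW} showed that some stabilizer lies in a bounded term of the ascending Fitting series. Yang \cite[Theorem A]{Y} found that much more is true if the primes $2$ and $3$ are disregarded. We state his result in the stronger form given in \cite[Section 3]{Y}. Here $\pi_0$ is the set of primes $p\geq5$.

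\begin{thmA}
Let $V\neq0$ be a finite, faithful, completely reducible module, possibly of mixed characteristic, for a finite solvable group $G$. Then there are $K\nor G$ with $K\leq\bF_2(G)$ and vectors $v_a,v_b$ in different $G$-orbits such that:
\begin{enumerate}
\item the Hall $\pi_0$-subgroups of $K\cap\bF(G)$ and of $K\bF(G)/\bF(G)$ are abelian;
\item $\bC_H(v_a)\leq K$ and $\bC_H(v_b)\leq K$ for every $H\in\Hall_{\pi_0}(G)$;
\item only the identity of $O_{\pi_0}(K\cap\bF(G))$ fixes both $v_a$ and $v_b$.
\end{enumerate}
\end{thmA}

The main application concerns blocks. Suppose that $O_p(G)=1$ and $|G|_p=p^n$. Espuelas and Navarro \cite{EN} proved that if $|G|$ is odd, then some $p$-block has defect at most $\lfloor n/2\rfloor$, and they asked whether this holds for all finite groups when $p\geq5$. For solvable groups, Yang \cite[Theorem B]{Y} obtained the following.

\begin{thmB}
Let $p\geq5$ be a prime and let $G$ be a finite solvable group with $O_p(G)=1$ and $|G|_p=p^n$. Then $d(B)\leq\lfloor 3n/5\rfloor$ for some $p$-block $B$ of $G$.
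\end{thmB}

The difficulty in both theorems lies in the quasi-primitive case of Theorem A. The proof in \cite{Y} starts from the regular orbit theorems of \cite{Y1,Y2}. It treats the remaining cases by an analysis of the solvable subgroups of several small symplectic groups, partly with GAP. Recently Keller \cite[Corollary D]{K} proved an orbit theorem which gives the bound $n/2$, for every prime, for solvable groups with a normal $p$-complement. His proof uses the Holt--Yang classification of groups without regular orbits, together with computer calculations.

In this paper we prove Theorems A and B without any theorem on regular orbits of primitive groups. Apart from basic group and character theory, the only input for Theorem A is the P\'alfy--Wolf bound on the order of a solvable linear group. There are three simplifications.
\begin{itemize}
\item One dimension count in $\End(V)$ shows that an element of prime order at least $5$ in a quasi-primitive solvable group fixes at most $|V|^{2/5}$ vectors. The count works in every characteristic, and it disposes of all large cases at once.
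\item In the small cases over small fields we do not count at all. Either $K$ can be chosen to contain all $\pi_0$-elements, or the two vectors can be written down.
\item The subset needed in the imprimitive case is constructed explicitly, for the full affine group.
\end{itemize}

The general plan (color the summands of an imprimitive module with two orbits, and count fixed vectors in a primitive one) is that of \cite{MoW,Y}. The deduction of Theorem B from Theorem A is Yang's, and follows \cite{EN}. Lemma~\ref{structure} is classical \cite{S,MW}, and Lemma~\ref{subset} is a variant of a result of Gluck \cite{G}, \cite[Corollary 5.7]{MW}; we prove both. The dimension count adapts the familiar computation of the absolute value of a Weil character \cite{H,I}. For explicit choices of vectors in solvable linear groups, compare \cite{HP}.

\section{Notation and Lemmas}

Notation:
\begin{enumerate}
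\item All groups and modules are finite. Restriction of scalars preserves complete reducibility, so we take irreducible modules over prime fields.
\item $\bF(G)$ is the Fitting subgroup, and $\bF_2(G)/\bF(G)=\bF(G/\bF(G))$.
\item An irreducible module is \emph{quasi-primitive} if its restriction to every normal subgroup is homogeneous.
\item If $X$ is nilpotent and $r$ is a prime, then $X_r$ is the Sylow $r$-subgroup of $X$.
\end{enumerate}

We quote the following bound from \cite{P,W}; see also \cite[Theorem 3.5(a)]{MW}.

\begin{theorem}[P\'alfy, Wolf]\label{PW}
If a solvable group $H$ acts faithfully and completely reducibly on a finite vector space $M\neq0$, then $|H|\leq 24^{-1/3}|M|^{9/4}$.
\end{theorem}

In the next three lemmas, $G$ is solvable and $V$ is a faithful quasi-primitive $\FF_\ell G$-module. We fix a subgroup $U$ that is maximal among the abelian normal subgroups of $G$, and put
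\[
A=\bC_G(U),\qquad F=\bF(A),\qquad W=F/U.
\]

\begin{lemma}\label{structure}
The following hold.
\begin{enumerate}
\item The subring $k$ of $\End(V)$ generated by $U$ is a field, say of order $q=\ell^f$. The group $G$ acts $k$-semilinearly, $A$ consists of its $k$-linear elements, and $G/A$ is cyclic of order dividing $f$.
\item $W$ is a completely reducible $G$-module. Commutation defines an alternating pairing $W\times W\to U$, which is nondegenerate on every $G$-invariant subgroup of $W$. Thus each $W_r$ is a symplectic $\FF_r$-space on which $A$ acts by isometries and $G$ by similitudes. In particular $|W|=e^2$ for an integer $e$, and every prime divisor of $e$ divides $q-1$.
\item $\bC_A(W)=F$.
\item If $s$ is an odd prime not dividing $e$, then $O_s(G)\leq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An abelian normal subgroup acts homogeneously, so by Schur's lemma it generates a field. In particular it is cyclic. Now $G$ acts on $k$ by conjugation, with kernel $A$.

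(2) By maximality, $U$ contains every abelian normal subgroup of $G$ lying in $A$. Hence $\bZ(X)=U$ whenever $U\leq X\leq A$ and $X\nor G$. If $F$ had class $c\geq3$, then the term $\gamma_{c-1}(F)$ of its lower central series would be abelian but not central in $F$, which is impossible. So $F'\leq U$, and the pairing is defined and is nondegenerate on every $G$-invariant subgroup. Such a subgroup therefore has a $G$-invariant complement, namely its orthogonal complement. It follows that $W$ is a direct product of minimal $G$-invariant subgroups, and these are elementary abelian. The other assertions follow because $U\leq k^\times$ is cyclic and central in $A$.

(3) Sending $a$ to the map $tU\mapsto[t,a]$ gives a homomorphism $\bC_A(W)\to\Hom(W,U)$ with kernel $\bC_A(F)=\bZ(F)=U$. So $|\bC_A(W)|\leq|W||U|=|F|$, and clearly $F\leq\bC_A(W)$.

(4) Since $O_s(G)\cap A\leq F$ and $s\nmid e$, we have $O_s(G)\cap A=U_s$. Suppose that the cyclic group $O_s(G)/U_s$ has a subgroup $T/U_s$ of order $s$. Then $T\nor G$, and $T$ centralizes the $s'$-part of $U$ but not $U$. So $T$ is a nonabelian $s$-group with a cyclic subgroup of index $s$. As $s$ is odd, $\Omega_1(T)\cong C_s\times C_s$ \cite[Theorems 5.4.3 and 5.4.4]{Go}. This is a noncyclic abelian normal subgroup of $G$, a contradiction.
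\end{proof}

\begin{lemma}\label{moved}
If $r\geq5$, then no element of $A$ acts as a transvection on $W_r$. If $x\in A\setminus F$ has prime order $p\geq5$, then $|W:\bC_W(x)|\geq16$.
\end{lemma}

\begin{proof}
Suppose that $y\in A$ acts as a transvection on $W_r$. The $G$-conjugates of the line $[W_r,y]$ span a nondegenerate subspace, so two of them are not orthogonal. The two corresponding conjugates of $y$ generate a group which induces $\SL(2,r)$ on the plane spanned by these lines. This contradicts solvability.

By Lemma~\ref{structure}(3), $x$ acts nontrivially on some $W_r$. Put $M=[W_r,x]$, so that $|W:\bC_W(x)|\geq|M|$. If $r=p$, then $|M|\geq p^2$ by the first paragraph. If $r\neq p$, then $W_r$ is the orthogonal direct sum of $M$ and $\bC_{W_r}(x)$. Hence $|M|$ is a square and $x$ acts faithfully on $M$. As $\GL(2,2)$ and $\GL(2,3)$ are $\{2,3\}$-groups, $|M|\geq16$.
\end{proof}

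\begin{lemma}\label{fixed}
We have $|V|\geq q^e$. If $x\in G$ has prime order $p\geq5$, then $|\bC_V(x)|\leq|V|^{2/5}$. If moreover $x\in F$ or $x\notin A$, then $|\bC_V(x)|\leq|V|^{1/5}$.
\end{lemma}

\begin{proof}
Let $d=\dim_kV$, $\cE=\End_k(V)$ and $\cE_1=\End_{kF}(V)$. The abelian group $W$ acts on $\cE$ by conjugation, and its exponent divides $q-1$, so $\cE$ is a direct sum of eigenspaces. Each character $W\to k^\times$ has the form $yU\mapsto[t,y]$ for a unique $tU\in W$, and its eigenspace is $t\cE_1$. Therefore
\begin{equation}\label{End}
\cE=\bigoplus_{tU\in W}t\cE_1,\qquad \dim_k t\cE_1=d^2/e^2.
\end{equation}
In particular $d\geq e$.

If $x\notin A$, then $x$ induces an automorphism of order $p$ on $k$, and $|\bC_V(x)|=|V|^{1/p}$ by Galois descent. If $x\in U$, then $\bC_V(x)=0$. If $x\in F\setminus U$, then $x$ is conjugate in $F$ to $\zeta x$ for some scalar $\zeta$ of order $p$. So its $p$ eigenvalues have equal multiplicities, and $|\bC_V(x)|=|V|^{1/p}$.

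Finally let $x\in A\setminus F$. Then $x$ permutes the summands in \eqref{End} as it permutes the elements of $W$. The number of orbits is $e^2/p+(1-1/p)|\bC_W(x)|$, and each orbit contributes at most $d^2/e^2$ to $\dim_k\bC_{\cE}(x)$. By Lemma~\ref{moved},
\[
\frac{\dim_k\bC_{\cE}(x)}{d^2}\leq\frac1p+\frac{p-1}{16p}.
\]
On the other hand, $\dim_k\bC_{\cE}(x)=m_1^2+\dots+m_p^2$, where $m_1+\dots+m_p=d$ and $m_1=\dim_k\bC_V(x)$. Here the $m_i$ are the multiplicities of the $p$th roots of unity as eigenvalues of $x$ if $p\neq\ell$, while $m_i$ is the number of Jordan blocks of size at least $i$ if $p=\ell$. Write $m_1=\beta d$. The Cauchy--Schwarz inequality gives
\[
\frac{\dim_k\bC_{\cE}(x)}{d^2}\geq\beta^2+\frac{(1-\beta)^2}{p-1}=\frac1p+\frac{p}{p-1}\Bigl(\beta-\frac1p\Bigr)^2.
\]
Comparing the two estimates, we obtain $\beta\leq\frac1p+\frac{p-1}{4p}\leq\frac25$.
\end{proof}

\begin{lemma}\label{Sp8}
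A solvable subgroup $H$ of $\Sp(8,2)$ with $O_2(H)=1$ has a normal abelian Hall $\pi_0$-subgroup.
\end{lemma}

\begin{proof}
We have $|\Sp(8,2)|=2^{16}\cdot3^5\cdot5^2\cdot7\cdot17$. Let $x\in H$ be a $p$-element, where $p\in\{5,7,17\}$. It suffices to show that $x$ centralizes $\bF(H)$, for then $x\in\bZ(\bF(H))$. Since Sylow $p$-subgroups are abelian, $x$ centralizes $O_p(H)$. It centralizes $O_s(H)$ for the other primes $s\geq5$, since the automorphism group of $O_s(H)$ has order dividing $480$, $6$ or $16$ for $s=5$, $7$ or $17$, respectively.

It remains to consider $R=O_3(H)$. Nontrivial irreducible $\FF_2R$-modules have dimension of the form $2\cdot3^j$, hence $2$ or $6$ here. So $R$ has at most four nontrivial homogeneous components on $\FF_2^8$, and $x$ stabilizes each of them. The group induced by $R$ on a component embeds in $C_3\wr C_3$, a Sylow $3$-subgroup of $\GL(6,2)$. Its Frattini quotient therefore has order at most $27$. Since $p$ does not divide $|\GL(3,3)|=2^5\cdot3^3\cdot13$, the element $x$ centralizes each of these induced groups, and so it centralizes $R$.
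\end{proof}

\begin{lemma}\label{subset}
Let $S$ be a solvable primitive permutation group on $\Omega$, where $|\Omega|\geq2$. Then there is a subset $\Delta$ with $|\Delta|\neq|\Omega|/2$ whose setwise stabilizer is a $\{2,3\}$-group.
\end{lemma}

\begin{proof}
We may identify $\Omega$ with an affine space of dimension $t\geq1$ over a prime field $\FF_r$, on which $S$ acts by affine maps. We find $\Delta$ for the full affine group.

Assume that $r$ is odd, so the condition on $|\Delta|$ is automatic. Let $\Delta$ consist of an affine basis $a_0,\dots,a_t$ and the midpoints $b_i=(a_{i-1}+a_i)/2$ for $1\leq i\leq t$. Barycentric coordinates show that the only collinear triples in $\Delta$ are the sets $T_i=\{a_{i-1},b_i,a_i\}$. Two different triples meet exactly when they are consecutive. So an affine map of prime order at least $5$ preserving $\Delta$ would fix each $T_i$, first setwise and then pointwise, which is absurd.

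Assume that $r=2$. For $t=1$ take $\Delta=\emptyset$. For $t\geq2$ we construct a suitable $\Delta_t$ with $0<|\Delta_t|<2^{t-1}$. Let $\Delta_2$ be a single point. Given $\Delta_t$ in a hyperplane $\Omega_t$ of the space of dimension $t+1$, put $\Delta_{t+1}=\Omega_t\setminus\Delta_t$. Then $2^{t-1}<|\Delta_{t+1}|<2^t$, so $\Delta_{t+1}$ spans $\Omega_t$. Its stabilizer thus preserves $\Omega_t$ and $\Delta_t$, and induces a $\{2,3\}$-group on $\Omega_t$. The affine maps fixing $\Omega_t$ pointwise form a $2$-group, and the result follows.
\end{proof}

\section{Orbit theorems}

\begin{definition}\label{good}
Let $G$ act on $V$. A \emph{good triple} $(K,v_a,v_b)$ consists of a subgroup $K\nor G$ and two vectors in different $G$-orbits such that:
\begin{enumerate}
\item[(a)] $K/\bF(K)$ is nilpotent, and $\bF(K)$ and $K/\bF(K)$ have abelian Hall $\pi_0$-subgroups;
\item[(b)] every $\pi_0$-element of $G$ that fixes $v_a$ or $v_b$ lies in $K$;
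\item[(c)] only the identity of $O_{\pi_0}(\bF(K))$ fixes both $v_a$ and $v_b$.
\end{enumerate}
\end{definition}

Since $\bF(K)=K\cap\bF(G)$ for $K\nor G$, Theorem A says precisely that a good triple exists. We begin with the quasi-primitive case.

\begin{theorem}\label{primitive}
If $G$ is solvable and $V$ is a faithful quasi-primitive $G$-module, then there is a good triple.
\end{theorem}

\begin{proof}
We use the notation of Lemma~\ref{structure}. By part (3) of that lemma, $G/F$ embeds in $G/A\times\prod_rG/\bC_G(W_r)$.

In Steps 1 and 2 the number $e$ has no prime divisor in $\pi_0$, and we choose $K\nor G$ containing $F$ with $K/F$ abelian. Then $K/\bF(K)$ is abelian, and $O_{\pi_0}(\bF(K))\leq U\leq k^\times$ by Lemma~\ref{structure}(4). So (a) holds, and (c) holds for any two distinct vectors.

\medskip
\emph{Step 1: $e\in\{1,2,3,4,6,8,12,16\}$.}
The group $G/A$ is cyclic, and $G/\bC_G(W_3)$ embeds in the $\{2,3\}$-group $\GL(2,3)$. The group $G/\bC_G(W_2)$ embeds in $\Sp(8,2)$, and it has no nontrivial normal $2$-subgroup because $W_2$ is completely reducible. By Lemma~\ref{Sp8}, $G/F$ has a normal abelian Hall $\pi_0$-subgroup $K/F$. All $\pi_0$-elements of $G$ lie in $K$, so $(K,0,v)$ is good for any $v\neq0$.

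\medskip
\emph{Step 2: $e=9$.}
Let $K=\bC_G(W)$, so that $K/F$ is cyclic. A $\pi_0$-element outside $K$ induces a nontrivial element of $\Sp(4,3)$, a group of order $2^7\cdot3^4\cdot5$. It therefore acts on $W\cong\FF_3^4$ with order $5$, and hence irreducibly. Now $\bC_G(v)$ normalizes $\bC_F(v)$ for every $v$. So it suffices to find $v_a,v_b$ for which the images of $\bC_F(v_a)$ and $\bC_F(v_b)$ in $W$ have orders $9$ and $3$.

The Sylow $3$-subgroup of $F$ has class $2$ and derived subgroup of order $3$. Hence cubing is a homomorphism from it to $U_3$, and induces a homomorphism from $W$ to the group $U_3/(U_3)^3$ of order $3$. The kernel of the latter is $G$-invariant, hence of even dimension, and hence equal to $W$. Thus every element of $W$ has a representative whose cube is $1$. Choose $g,h\in F$ of order $3$ whose images span a totally isotropic plane. Then $g$ and $h$ commute.

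Let $\omega\in k^\times$ have order $3$. For $i,j\in\mathbb Z/3$, let $V_{ij}$ be the subspace on which $g$ and $h$ act as $\omega^i$ and $\omega^j$. The group $F$ permutes these subspaces by translating the index $(i,j)$. By nondegeneracy all nine translations occur, and the kernel of this action is $\langle g,h\rangle U$. In particular we can choose nonzero vectors $u\in V_{00}$ and $u'\in V_{01}$. A nontrivial translation preserves no set of one or two indices. So an element of $F$ fixing $u$ or $u+u'$ lies in $\langle g,h\rangle U$, and we find that
\[
\bC_F(u)=\langle g,h\rangle,\qquad \bC_F(u+u')=\langle g\rangle.
\]
Hence $(K,u,u+u')$ is good.

\medskip
\emph{Step 3: a counting criterion.}
The remaining values are $e=5,7,10,11,13,14,15$ and $e\geq17$. For these we find two orbits whose stabilizers are $\{2,3\}$-groups, and take $K=1$. Recall that every prime divisor of $e$ divides $q-1$. It follows that $|V|\geq q^e>12^4$.

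Let $\alpha\geq1/4$, and suppose that every element of prime order at least $5$ fixes at most $|V|^\alpha$ vectors. We claim that it suffices to prove
\begin{equation}\label{criterion}
|G|\leq3|V|^{1-\alpha}.
\end{equation}
Indeed, $G$ has fewer than $|G|/4$ subgroups of prime order at least $5$, and by \eqref{criterion} the union of their fixed spaces has fewer than $3|V|/4$ elements. As $|V|^\alpha>12$, more than $|V|/4>|G|$ vectors remain, and they form at least two orbits.

To verify \eqref{criterion} we use
\begin{equation}\label{order}
|G|\leq f(q-1)\,e^2\,|A/F|,\qquad f(q-1)\leq q^{3/2}.
\end{equation}
The first inequality comes from Lemma~\ref{structure}. The second holds because $f\leq\sqrt q$ for $q\neq8$, and $21<8^{3/2}$.

\medskip
\emph{Step 4: $e=5$, $7$ or $10$.}
Here $q$ is at least $11$, $8$ or $11$, and $A/F$ embeds in $\SL(2,5)$, $\SL(2,7)$ or $\SL(2,2)\times\SL(2,5)$, respectively. Elements of order $r$ in $\SL(2,r)$ are transvections. So by Lemma~\ref{moved}, $A/F$ is a $\{2,3\}$-group, of order at most $24$, $48$ or $144$. By Lemma~\ref{fixed} we may take $\alpha=1/4$. By \eqref{order} we then need only $e^2|A/F|\leq3q^{3e/4-3/2}$, and indeed
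\[
600<3\cdot11^{9/4},\qquad 2352<3\cdot8^{15/4},\qquad 14400<3\cdot11^6.
\]

\medskip
\emph{Step 5: $e\in\{11,13,14,15\}$ or $e\geq17$.}
Take $\alpha=2/5$, by Lemma~\ref{fixed}. By Clifford's theorem each $W_r$ is a completely reducible $A$-module, so Theorem~\ref{PW} gives $|A/F|\leq24^{-1/3}e^{9/2}$. Put $c(3)=2$, and $c(q)=q^{3/2}$ for $q\geq4$. Since $3\cdot24^{1/3}>8.6$, it is enough by \eqref{order} to show that
\begin{equation}\label{final}
c(q)\,e^{13/2}\leq8.6\,q^{3e/5}.
\end{equation}
For $e\geq11$ and $q\geq3$, the ratio of the right side to the left increases with $e$, and for $q\geq4$ it also increases with $q$. If $q\leq5$, then $e$ is a power of $2$ (for $q=3,5$) or of $3$ (for $q=4$). If $e\in\{11,13,14,15\}$, then $e\mid q-1$ and so $q\geq16$. Thus every case falls in a row of the following table, in which both sides of \eqref{final} are evaluated at the least $q$ and $e$ of the row.
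\[
\begin{array}{ll|cc}
 & & \text{left side} & \text{right side}\\ \hline
q=3, & e\geq32 & <1.22\cdot10^{10} & >1.24\cdot10^{10}\\
q\geq4, & e\geq27 & <1.7\cdot10^{10} & >4.8\cdot10^{10}\\
q\geq7, & e\geq17 & <1.9\cdot10^{9} & >3.5\cdot10^{9}\\
q\geq16, & e\geq11 & <3.8\cdot10^{8} & >7.6\cdot10^{8}
\end{array}
\]
This proves \eqref{final}, and the theorem.
\end{proof}

We can now prove Theorem A, which we restate in the language of Definition~\ref{good}.

\begin{thmA}
If $G$ is solvable and $V\neq0$ is a faithful, completely reducible $G$-module, then there is a good triple.
\end{thmA}

\begin{proof}
We use induction on $|V|$. By Theorem~\ref{primitive} we may assume that $V$ is reducible or imprimitive. If $V$ is reducible, write $V=V_1\oplus V_2$ with nonzero submodules $V_i$, and put $m=2$ and $\Delta=\{1,2\}$. Otherwise take a system of imprimitivity $V=V_1\oplus\dots\oplus V_m$ with $m\geq2$ minimal. Then $G$ permutes the summands primitively, and we choose $\Delta\subseteq\{1,\dots,m\}$ by Lemma~\ref{subset}. Let $N$ be the kernel of the action of $G$ on the set of summands. In both cases $|\Delta|\neq m/2$, and every $\pi_0$-element of $G$ that stabilizes $\Delta$ lies in $N$.

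The group $L_i=\bN_G(V_i)/\bC_G(V_i)$ acts faithfully and completely reducibly on $V_i$, so by induction it has a good triple $(K_i,u_i,w_i)$. In the imprimitive case we obtain all these triples by transporting the first one by elements of $G$. Then, in both cases, an element of $G$ that maps $V_i$ to $V_j$ conjugates $K_i$ to $K_j$, and it sends neither $u_i$ to $w_j$ nor $w_i$ to $u_j$. Define
\[
K=\{g\in N: g|_{V_i}\in K_i\text{ for all }i\},\qquad
v_a=\sum_{i\in\Delta}u_i+\sum_{i\notin\Delta}w_i,\qquad
v_b=\sum_{i\in\Delta}w_i+\sum_{i\notin\Delta}u_i.
\]
Then $K\nor G$. An element sending $v_a$ to $v_b$ would map $\Delta$ onto its complement, so $v_a$ and $v_b$ lie in different orbits.

View $K$ as a subgroup of $\prod K_i$. Its projection to $K_i$ is normal in $L_i$, so $\bF(K)$ projects into $\bF(K_i)$. Hence $\bF(K)=K\cap\prod\bF(K_i)$. Thus $\bF(K)$ embeds in $\prod\bF(K_i)$ and $K/\bF(K)$ embeds in $\prod K_i/\bF(K_i)$, which gives (a).

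A $\pi_0$-element fixing $v_a$ or $v_b$ stabilizes $\Delta$, and so lies in $N$. On each $V_i$ it fixes $u_i$ or $w_i$, so it lies in $K$. This is (b). Finally, an element of $O_{\pi_0}(\bF(K))$ fixing both $v_a$ and $v_b$ induces on each $V_i$ an element of $O_{\pi_0}(\bF(K_i))$ fixing both $u_i$ and $w_i$. It is therefore trivial, and (c) holds.
\end{proof}

\section{Blocks of small defect}

This section follows the argument of \cite[Section 4]{Y}. We use two standard results.
\begin{itemize}
\item (Gasch\"utz; \cite[Theorem 1.12 and Proposition 12.1]{MW}.) If $G$ is solvable, then $\Irr(\bF(G)/\Phi(G))$ is a faithful, completely reducible $G/\bF(G)$-module.
\item (\cite[Lemma V.2.3]{F}.) Let $X$ be a normal $p'$-subgroup of $G$ and let $\theta\in\Irr(X)$. If one irreducible character in a $p$-block of $G$ lies over $\theta$, then all of them do.
\end{itemize}
We also recall that an abelian group acting faithfully and completely reducibly has a regular orbit: take the sum of one nonzero vector from each summand in a decomposition into irreducible modules. We write $I_G(\theta)$ for the inertia group of $\theta$.

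\begin{theorem}\label{inertia}
Let $G$ be solvable, let $p\geq5$ and let $|G:\bF(G)|_p=p^n$. Then there are $X\nor G$ containing $\bF(G)$, with $p\nmid|X:\bF(G)|$, and $\theta\in\Irr(X)$ such that $|G:I_G(\theta)|_p\geq p^{2n/5}$.
\end{theorem}

\begin{proof}
We may assume that $G\neq1$. Let $(K,v_a,v_b)$ be a good triple for $\bar G=G/\bF(G)$ acting on $V=\Irr(\bF(G)/\Phi(G))$. Put $Q=O_p(K)$, and write
\[
|Q|=p^{n_1},\qquad |K:\bF(K)|_p=p^{n_2},\qquad |\bar G:K|_p=p^{n_3}.
\]
We give three choices of $(X,\theta)$. In the first two, $X=\bF(G)$ and $\theta\in V$.

First, $Q$ is abelian and normal in $\bar G$, so it has a regular orbit on $V$. For $\theta$ in this orbit, $|G:I_G(\theta)|_p\geq p^{n_1}$.

Second, $\bC_Q(v_a)\cap\bC_Q(v_b)=1$ by (c), so $|\bC_Q(\theta)|\leq p^{n_1/2}$ for some $\theta\in\{v_a,v_b\}$. By (b), a Sylow $p$-subgroup of $\bC_{\bar G}(\theta)$ lies in $K$. It meets $\bF(K)$ inside $\bC_Q(\theta)$, so its order is at most $p^{n_1/2+n_2}$. Hence $|G:I_G(\theta)|_p\geq p^{n_1/2+n_3}$.

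Third, let $Y=O_{p'}(\bF(K))$ and $P\in\Syl_p(K)$. By (a), $PY\nor\bar G$ and $P/Q$ is abelian. The subgroup $\bC_P(Y)$ contains $Q$ and is normal in $PY$, so it equals $Q$. By coprime action, $P/Q$ acts faithfully and completely reducibly on $\Irr(Y/\Phi(Y))$. So some linear character of $Y$ has a $PY$-orbit of length $p^{n_2}$. Let $\theta$ be its inflation to the preimage $X$ of $Y$ in $G$. Since $PY\nor\bar G$, we get $|G:I_G(\theta)|_p\geq p^{n_2}$.

Finally,
\[
n=\tfrac12n_1+\bigl(\tfrac12n_1+n_3\bigr)+n_2\leq\tfrac52\max\bigl\{n_1,\ \tfrac12n_1+n_3,\ n_2\bigr\},
\]
so one of the three choices works.
\end{proof}

\begin{thmB}
Let $p\geq5$ be a prime and let $G$ be a finite solvable group with $O_p(G)=1$ and $|G|_p=p^n$. Then $d(B)\leq\lfloor 3n/5\rfloor$ for some $p$-block $B$ of $G$.
\end{thmB}

\begin{proof}
Take $X$ and $\theta$ as in Theorem~\ref{inertia}. Since $O_p(G)=1$, both $\bF(G)$ and $X$ are $p'$-groups. Let $B$ be the block of an irreducible character of $G$ lying over $\theta$. Every $\chi\in\Irr(B)$ lies over $\theta$, so $\chi(1)_p\geq|G:I_G(\theta)|_p\geq p^{2n/5}$ by Clifford's theorem. As $p^{n-d(B)}$ is the least of the numbers $\chi(1)_p$, the integer $d(B)$ is at most $3n/5$.
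\end{proof}

\section{The $p$-part of $|G:\bF(G)|$ and character degrees}

Theorem~\ref{inertia} does not require $O_p(G)=1$, so it also yields the bound $|G:\bF(G)|_p\leq p^{3a}$ of \cite[Section 5]{Y}. It does so with the exponent $5a/2$, which is also due to Yang; see \cite[Section 3]{YQ}.

\begin{cor}
Let $G$ be solvable and let $p\geq5$. If $\chi(1)_p\leq p^a$ for all $\chi\in\Irr(G)$, then $|G:\bF(G)|_p\leq p^{5a/2}$.
\end{cor}

\begin{proof}
With $\theta$ as in Theorem~\ref{inertia}, any $\chi\in\Irr(G)$ lying over $\theta$ has degree divisible by $|G:I_G(\theta)|$.
\end{proof}

\end{document}
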